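\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Exceptional collections and curves of degree two]
{Exceptional collections on a fake projective plane with curves of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One of the fake projective planes contains curves of self-intersection $4$. This disproves Fakhruddin's expectation that line bundles of degree $1$ and $2$ on a fake projective plane never have cohomology. We compute the cohomology of all such bundles on this plane and determine all its exceptional collections of three line bundles. Up to twist, they are $28$ of the $196$ numerical candidates.
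\end{abstract}

\maketitle

\section{Introduction}

A fake projective plane is a complex surface of general type with the Betti numbers of $\bP^2$. The first one was obtained by Mumford \cite{mumford} through $2$-adic uniformisation, and their classification is due to Prasad and Yeung \cite{PY} and Cartwright and Steger \cite{CS}. A line bundle on such a surface has \emph{degree} $d$ if it is numerically equivalent to $\frac d3K$. Its Euler characteristic is then $(d-1)(d-2)/2$. Hence every sequence $O,L_1,L_2$ of line bundles of degrees $0,-1,-2$ is numerically exceptional, and one wants to know which of them are exceptional.

Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} conjectured that $O,L^{-1},L^{-2}$ is exceptional for some cube root $L$ of the canonical bundle, whenever there is one. They proved this for the planes with $21$ automorphisms. Further planes with automorphisms were treated by Keum \cite{keum-van}, by Galkin, Karzhemanov and Shinder \cite{GKS}, and by Lai and Yeung \cite{LY}.

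For the three planes uniformised by torsion-free lattices in $\mathrm{PGL}_3(\Q_2)$, Fakhruddin \cite[Theorem 4.1]{F} proved more: $L_1$ and $L_2$ may be chosen freely, in the given degrees, from a certain subgroup of finite index of the Picard group. After \cite[Proposition 3.1]{F} he states the expectation that the underlying vanishing theorem holds for every line bundle on every fake projective plane. That would give his theorem in its strongest form, with no hypothesis on the plane or on $L_1,L_2$. It is equivalent to the assertion that no fake projective plane carries an effective divisor of degree $2$.

We show that this is false, and we find the statement that replaces it on the plane where we detect the failure. The following summarises Proposition \ref{prop:cohom} and Theorem \ref{thm:exceptional}.

\begin{thmn}
There is a fake projective plane $X$, with $\pic(X)\cong\Z\times\Z/14$, having the following properties.
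\begin{enumerate}
\item No line bundle of degree $1$ has a non-zero section. Exactly six of the $14$ line bundles of degree $2$ do, and these have $h^0=h^1=1$.
\item Exactly $28$ of the $196$ sequences $O_X,L_1,L_2$ of degrees $0,-1,-2$ are exceptional collections.
\end{enumerate}
\end{thmn}

Up to complex conjugation, $X$ is the plane $(a=7,p=2,\emptyset,D_3X_7)$ of Cartwright and Steger. To our knowledge, no curve of self-intersection less than $9$ had been found on any fake projective plane. The conjecture of \cite{GKMS} does hold for $X$, since its sequence is one of the $28$.

\smallskip

The proof starts from a plane $S$ with $21$ automorphisms. Keum \cite{keum-quot} showed that its quotient by $\Z/7$ is birational to an elliptic surface with a fibre of type $I_9$. On an \'etale double cover of the quotient, a component of this fibre splits into two curves. The main point is that these two curves are numerically equivalent (Lemma \ref{lem:B}). Their difference has order $7$, so on the associated cyclic cover they move in a pencil. This cyclic cover is a double cover of $X$, and two members of the pencil descend to $X$. The elliptic fibration also shows that there are no further curves of degree at most $2$.

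\smallskip

The configuration in Lemma \ref{lem:A} goes back to Keum \cite{keum-toward} and Borisov and Keum \cite{BK}; we include a proof. The passage from $S$ to $X$ through a common Galois cover is not new either: Borisov, Ji and Li \cite{BJL} used it to compute equations for $X$. We construct $X$ directly, because we need to know the divisor class that defines the cover.

\section{Line bundles on a quotient of a fake projective plane}

We work over $\C$ and write divisor classes additively. On any of the normal surfaces below, a Weil divisor has degree $d$ if it is numerically equivalent to $\frac d3K$. Numerical equivalence is denoted by $\equiv$.

\subsection{}
We use the following known facts.
\begin{itemize}
\item[(S1)] There is a fake projective plane $S$ such that $\aut(S)$ is non-abelian of order $21$ and $H_1(S,\Z)\cong(\Z/2)^4$. It is $(a=7,p=2,\emptyset,D_32_7)$ in \cite{CS}; see also the appendix of \cite{GKMS}.
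\item[(S2)] The quotient $V$ of $S$ by the subgroup of order $7$ has exactly three singular points, each of type $\frac17(1,3)$. Its minimal resolution $\wt V$ is a minimal elliptic surface over $\bP^1$, of Kodaira dimension $1$. There are two multiple fibres, with multiplicities $(2,3)$, $(2,4)$ or $(3,3)$. There is exactly one reducible fibre, and its support is of type $I_9$. See \cite{keum-quot,keum-toward}.
\end{itemize}

The fundamental group of such an elliptic surface is cyclic, of order the greatest common divisor of the two multiplicities \cite{dolgachev}. The group $\Z/7$ fixes one of the $15$ non-zero elements of $H^1(S,\F_2)$. As $7$ is odd, this element comes from $H^1(V,\F_2)$. So the multiplicities are $(2,4)$ and $\pi_1(\wt V)=\Z/2$.

If $F$ is a general fibre, the canonical bundle formula gives
\[
K_{\wt V}\equiv\tfrac14F .
\]
The surface $V$ has Picard number $1$ and $K_V^2=9/7$. Let $r$ be an automorphism of $S$ of order $3$. It acts on $V$ and $\wt V$. It permutes the singular points cyclically, since $\aut(S)$ has no faithful representation of dimension $2$.

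\subsection{}\label{sec:local}
Let $U$ be a projective surface whose singular points are all of type $\frac17(1,3)$, with minimal resolution $\wt U$. Over a singular point $p$ lies a chain $E_p,E_p',E_p''$ of rational curves of self-intersections $-3,-2,-2$. The inverse of its intersection matrix is
\[
-\frac17\begin{bmatrix}3&2&1\\2&6&3\\1&3&5\end{bmatrix}.
\]
For a Weil divisor $C$ on $U$ with strict transform $\wt C$, put
\begin{align*}
v_p(C)&=(a,b,c)=(\wt C\cdot E_p,\ \wt C\cdot E_p',\ \wt C\cdot E_p''),\\
n_p(C)&=3a+2b+c,\\
Q_p(C)&=3a^2+6b^2+5c^2+4ab+2ac+6bc .
\end{align*}
Pulling back to $\wt U$ gives
\begin{equation}\label{eq:int}
K_U\cdot C=K_{\wt U}\cdot\wt C+\frac17\sum_pn_p(C),\qquad
C^2=\wt C^2+\frac17\sum_pQ_p(C).
\end{equation}

The residue of $n_p$ modulo $7$ identifies the local divisor class group at $p$ with $\Z/7$. We call this residue the \emph{local class} of $C$ at $p$. The local class of $K_U$ is $3$.

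Let $x,y$ be coordinates of weights $1,3$ on the smooth cover of a neighbourhood of $p$. The local class of $C$ is then the weight of a local equation of its preimage. It suffices to check this on the generator $K_U$, which has local equation $(xy)^{-1}$.

\subsection{}
We first record an obstruction to effectivity on $V$.

\begin{lem}\label{lem:lef}
No effective divisor of degree $4$ on $V$ has local classes $1,5,6$, in any order.
\end{lem}

\begin{proof}
Let $C$ have degree $4$, and let $M$ be the $\Z/7$-equivariant line bundle on $S$ defined by its preimage. By Kodaira vanishing, $M$ has no higher cohomology and $h^0(M)=3$. Averaging the holomorphic Lefschetz formula over $\Z/7$ gives
\[
7h^0(V,C)=3+\sum_pe(n_p(C)),\qquad
e(n)=\sum_{\zeta^7=1,\ \zeta\ne1}\frac{\zeta^{-n}}{(1-\zeta)(1-\zeta^3)} .
\]
The values of $e$ at $n=0,1,\dots,6$ are $2,0,0,2,-1,-2,-1$. For the local classes $1,5,6$ the right hand side is $3+0-2-1=0$.
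\end{proof}

The curves $E_p'$ and $E_p''$ are orthogonal to $K_{\wt V}$, so they lie in the reducible fibre. They form three disjoint chains in a cycle of nine curves. The other three components separate these chains and are permuted cyclically by $r$.

Let $A\subset V$ be the image of one of these three components. Number the singular points $p_0,p_1,p_2$ so that $\wt A$ meets $E'_{p_1}$ and $E''_{p_2}$. Invariants attached to these points will always be listed in this order.

\begin{lem}\label{lem:A}
The reducible fibre is not multiple, $A$ has degree $4$, and the vectors $v_p(A)$ are $(1,0,0)$, $(0,1,0)$, $(2,0,1)$. In particular, $A$ has local classes $(3,2,0)$.
\end{lem}

\begin{proof}
The vectors have the form $(s_0,0,0)$, $(s_1,1,0)$, $(s_2,0,1)$ with $s_i\ge0$. Put $s=s_0+s_1+s_2$, and let $\mu\in\{1,2,4\}$ be the multiplicity of the reducible fibre. Since $E_p\cdot F=4E_p\cdot K_{\wt V}=4$, symmetry under $r$ gives $s+1=4/\mu$.

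By \eqref{eq:int} we have $K_V\cdot A=3(s+1)/7$. So $A$ has degree $s+1$ and $A^2=(s+1)^2/7$. As $\wt A^2=-2$, the second formula in \eqref{eq:int} becomes
\[
3(s_0^2+s_1^2+s_2^2)+4s_1+2s_2=(s+1)^2+3 .
\]
The solutions $(s_0,s_1,s_2)$ with $s\in\{0,1,3\}$ are $(0,1,0)$, $(2,1,0)$ and $(1,0,2)$.

In the first case $A$ has degree $2$ and local classes $(0,5,1)$, so $A+rA$ contradicts Lemma \ref{lem:lef}. In the second case $A$ has degree $4$ and local classes $(6,5,1)$, which contradicts the same lemma.
\end{proof}

Let $\eta$ be the class of order $2$ defining the \'etale double cover of $V$. It is the only non-zero numerically trivial Cartier class on $V$.

The class $7A-9K_V$ has degree $1$ and local classes $(1,1,1)$. Three times this class is therefore $K_V$ or $K_V+\eta$. Adding $\eta$ if necessary, we get a class $L$ with local classes $(1,1,1)$ and
\[
3L=K_V .
\]
Similarly, $\tau:=8(4L-A)$ has order $7$ and local classes $(1,2,4)$. We use the same letters $L,\tau,\eta$ for the pullbacks of these classes to covers of $V$.

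\subsection{}
Let $W\to V$ be the \'etale double cover, with involution $\iota$. Its minimal resolution $\wt W$ is the universal cover of $\wt V$. Consequently $r$ lifts to an automorphism of order $3$ commuting with $\iota$. Moreover, \emph{a Weil divisor class on $W$ is determined by its numerical class and its local classes}, because a numerically trivial line bundle on $\wt W$ is trivial.

The surface $\wt W$ is also the normalised base change of $\wt V$ by the double cover of $\bP^1$ branched under the two multiple fibres. The preimage of the reducible fibre is thus a disjoint union of two fibres $F^+$ and $F^-$ of type $I_9$. Let $p_i^\pm$ be the singular point over $p_i$ whose $(-2)$-curves lie in $F^\pm$. We list invariants in the order $(p_0^+,p_1^+,p_2^+;\,p_0^-,p_1^-,p_2^-)$.

The preimage of $A$ in $W$ is $B+\iota B$, where $\wt B$ is a component of $F^+$.

\begin{lem}\label{lem:B}
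We have $B\equiv\iota B\equiv2L$, and $B$ has local classes $(0,2,4;3,0,3)$.
\end{lem}

\begin{proof}
Each of the six $(-3)$-curves $E_p$ has intersection number $2$ with $F^+$. Since $r$ preserves $F^+$, it follows that
\[
\sum_i\wt B\cdot E_{p_i^+}=1,\qquad\sum_i\wt B\cdot E_{p_i^-}=2 .
\]
By Lemma \ref{lem:A}, the numbers $\wt B\cdot(E_{p_i^+}+E_{p_i^-})$ are $1,0,2$. This leaves two possibilities for the vectors $v_p(B)$:
\[
\begin{array}{ccc|ccc|c}
p_0^+&p_1^+&p_2^+&p_0^-&p_1^-&p_2^-&\sum Q_p(B)\\ \hline
(0,0,0)&(0,1,0)&(1,0,1)&(1,0,0)&(0,0,0)&(1,0,0)&22\\
(1,0,0)&(0,1,0)&(0,0,1)&(0,0,0)&(0,0,0)&(2,0,0)&26
\end{array}
\]
By \eqref{eq:int}, $B^2$ is $8/7$ in the first case and $12/7$ in the second.

On the other hand, $K_W^2=18/7$ and $K_W\cdot B=12/7$. The Hodge index theorem gives
\[
B^2\le\frac{(K_W\cdot B)^2}{K_W^2}=\frac87,
\]
with equality only if $B\equiv\frac23K_W$. So the first case occurs and $B\equiv2L$. Applying $\iota$ gives $\iota B\equiv 2L$. The local classes are read off from the first row of the table.
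\end{proof}

Put $\delta=B-\iota B$. This class is numerically trivial and satisfies $\iota^*\delta=-\delta$. The local classes on $W$ are
\begin{equation}\label{eq:classes}
L:(1,1,1;1,1,1),\qquad\tau:(1,2,4;1,2,4),\qquad\delta:(4,2,1;3,5,6).
\end{equation}
In particular, $\delta$ has order $7$ and generates all six local class groups.

Comparing local classes shows that $B=2L+3\tau+4\delta$. A cyclic shift of the indices in \eqref{eq:classes} fixes $L$, multiplies $\tau$ by $2$ and multiplies $\delta$ by $4$. Hence the six translates of $B$ under $\langle r,\iota\rangle$ have classes
\begin{equation}\label{eq:six}
2L+3\tau\pm4\delta,\qquad2L+6\tau\pm2\delta,\qquad2L+5\tau\pm\delta .
\end{equation}

\subsection{}\label{sec:X}
Let $Y\to W$ be the connected cyclic cover of degree $7$ defined by $\delta$. It is \'etale over the smooth locus, and for any Weil divisor class $M$ on $W$ we have
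\begin{equation}\label{eq:push}
H^0(Y,M)=\bigoplus_{i\in\Z/7}H^0(W,M+i\delta).
\end{equation}
Since $\delta$ generates every local class group, $Y$ is smooth, with one point over each singular point of $W$.

The group $\langle r,\iota\rangle\cong\Z/6$ preserves $\langle\delta\rangle$, so its elements lift to $Y$. The resulting extension of $\Z/6$ by $\Z/7$ splits, and we fix a splitting. The involution $\iota$ acts freely on $Y$ because it does so on $W$. We define
\[
X=Y/\langle\iota\rangle .
\]
This is a smooth projective surface on which $r$ acts with order $3$. The double cover $Y\to X$ is the one defined by $\eta$.

The map $X\to V$ is finite of degree $7$ and \'etale in codimension $1$. Therefore $K_X=3L$ is ample and $K_X^2=9$.

The complement in $S$ of the three fixed points of $\Z/7$ has Euler number $0$. The same is then true of the smooth loci of $V$ and $W$. So $c_2(Y)=6$ and $c_2(X)=3$, and Noether's formula gives $\chi(O_X)=1$.

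\section{Cohomology of line bundles}

\begin{prop}\label{prop:cohom}
The surface $X$ is a fake projective plane, and
\[
\pic(X)=\Z L\oplus(\Z/7)\tau\oplus(\Z/2)\eta .
\]
Let $M=dL+j\tau+e\eta$ with $d\in\{1,2\}$, $j\in\Z/7$ and $e\in\Z/2$.
\begin{enumerate}
\item If $d=2$ and $j\in\{3,5,6\}$, then $h^0(M)=h^1(M)=1$ and $h^2(M)=0$.
\item If $d=1$ and $j\in\{1,2,4\}$, then $h^0(M)=0$ and $h^1(M)=h^2(M)=1$.
\item In all other cases $h^i(M)=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:push} and Lemma \ref{lem:vertical}(3) below, $H^0(Y,K_Y)=H^0(W,K_W)$. Taking $\iota$-invariants gives
\[
H^0(X,K_X)=H^0(V,K_V)\subset H^0(S,K_S)=0 .
\]
Together with \S\ref{sec:X}, this gives $p_g(X)=q(X)=0$ and $b_2(X)=1$. Thus $X$ is a fake projective plane.

Let $N=dL+j\tau$. The two eigenspaces of $\iota$ on $H^0(Y,N)$ are $H^0(X,N)$ and $H^0(X,N+\eta)$. By \eqref{eq:push} and Lemma \ref{lem:vertical}, the space $H^0(Y,N)$ is zero unless $d=2$ and $j\in\{3,5,6\}$.

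In that remaining case it is the direct sum of two lines. They correspond to the pullbacks of $B'$ and $\iota B'$, for some translate $B'$ of $B$. As $\iota$ interchanges these lines, both of its eigenspaces have dimension $1$. This determines $h^0(M)$ in all cases. Serre duality gives
\[
h^2(M)=h^0\bigl((3-d)L-j\tau+e\eta\bigr),
\]
and $h^1(M)=h^0(M)+h^2(M)$ because $\chi(M)=0$. Statements (1)--(3) follow.

It remains to determine $\pic(X)$. The class $\eta$ is non-zero on $X$ since $Y$ is connected. The class $\tau$ is non-zero since $h^0(2L+3\tau)\ne h^0(2L)$. As $L^2=1$, it suffices to show that $H_1(X,\Z)$ has order $14$.

By construction, $\pi_1(X)$ is contained in the lattice consisting of all lifts of elements of $\aut(S)$ to the ball. So $X$ belongs to the class $(a=7,p=2,\emptyset)$ of $S$. According to \cite{CS} (see the appendix of \cite{GKMS}), this class contains, up to complex conjugation, just two planes with non-trivial automorphisms. They are $S$ and $(a=7,p=2,\emptyset,D_3X_7)$, and the latter has first homology group $\Z/14$. Now $X$ has an automorphism of order $3$ and a line bundle of order $7$, so it is the second of these.
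\end{proof}

The last paragraph is needed only to exclude further torsion in $\pic(X)$. The existence of the six curves of degree $2$ does not depend on it.

\begin{lem}\label{lem:vertical}
Let $i,j\in\Z/7$. The following hold on $W$.
\begin{enumerate}
\item No class $L+j\tau+i\delta$ is effective.
\item The only effective divisors with class of the form $2L+j\tau+i\delta$ are the six translates of $B$, whose classes are listed in \eqref{eq:six}.
\item If $i\ne0$, then $K_W+i\delta$ is not effective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be an effective divisor of class $dL+j\tau+i\delta$. The integers $n_p(C)$ are non-negative, and $K_W\cdot C=6d/7$. Since $K_{\wt W}$ is numerically a positive multiple of a fibre, \eqref{eq:int} gives
\begin{equation}\label{eq:nef}
\sum_pn_p(C)\le6d,
\end{equation}
with equality if and only if $\wt C$ is supported in fibres.

The pushforward $C_V$ of $C$ to $V$ has degree $2d$. If equality holds in \eqref{eq:nef}, each component of $C_V$ is of one of two kinds. It may be one of $A,rA,r^2A$, which have degree $4$. Otherwise it is the image of the support of an irreducible fibre, and has degree $3$, $6$ or $12$.

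Suppose $d\in\{1,2\}$. By \eqref{eq:classes}, each of the two sums $\sum_kn_{p_k^\pm}(C)$ is congruent to $3d$ modulo $7$. As $3d<7$, each is at least $3d$, so equality holds in \eqref{eq:nef}. For $d=1$ this is impossible, because $C_V$ has degree $2$. For $d=2$ it forces $C_V$ to be a translate of $A$, so $C$ is a translate of $B$. This proves (1) and (2).

Now let $C$ have class $K_W+i\delta=3L+i\delta$ with $i\ne0$. The local classes of $\delta$ are the six non-zero residues, so those of $C$ are $0,1,2,4,5,6$ in some order. These numbers add up to $18$. Hence they are exactly the integers $n_p(C)$, and equality holds in \eqref{eq:nef}.

As $C_V$ has degree $6$, it contains no translate of $A$. So $\wt C$ is disjoint from $F^+\cup F^-$, and in particular from all the curves $E_p'$ and $E_p''$. Every $n_p(C)$ is then divisible by $3$, which is a contradiction.
\end{proof}

\section{Exceptional collections}

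Every line bundle on a fake projective plane is an exceptional object, because $p_g=q=0$. A sequence $L_0,L_1,L_2$ of line bundles is therefore an exceptional collection precisely when $L_a-L_b$ has no cohomology for all $a<b$. By Riemann--Roch, these three differences must have degree $1$ or $2$. So, after twisting, any such collection has the form $O,L_1,L_2$ with degrees $0,-1,-2$. On $X$ there are $14^2=196$ sequences of this form.

\begin{thm}\label{thm:exceptional}
Let $X$ be the fake projective plane of \S\ref{sec:X}.
\begin{enumerate}
\item[(a)] Let $N_k=L+j_k\tau+e_k\eta$ for $k=1,2$. The sequence
\[
O_X,\quad O_X(-N_1),\quad O_X(-N_1-N_2)
\]
is an exceptional collection if and only if either $j_1=j_2=0$, or $j_1$ and $j_2$ are distinct elements of $\{3,5,6\}$. Thus, up to twist, $X$ has exactly $28$ exceptional collections of three line bundles.
\item[(b)] For $N$ of degree $1$, the sequence $O_X,O_X(-N),O_X(-2N)$ is exceptional if and only if $N=L$ or $N=L+\eta$. It fails to be exceptional for the other twelve choices of $N$.
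\end{enumerate}
\end{thm}

\begin{proof}
Put $N_3=K_X-N_1-N_2$. This class has degree $1$, and its coefficient of $\tau$ is $j_3=-j_1-j_2$. By Serre duality, the sequence in (a) is exceptional if and only if none of $N_1,N_2,N_3$ has cohomology. By Proposition \ref{prop:cohom}, this means that none of $j_1,j_2,j_3$ is a non-zero square modulo $7$.

Suppose this condition holds. If one of the $j_k$ is zero, the other two are opposite. Since $-1$ is not a square, they are zero as well. Otherwise all three are non-squares. No two of them can have the same value $j$, since the third would be the square $-2j$. So $(j_1,j_2,j_3)$ is $(0,0,0)$ or a permutation of $(3,5,6)$.

Conversely, these seven triples have sum zero and satisfy the condition. There is no restriction on $e_1$ and $e_2$, so we get $7\cdot4=28$ collections. This proves (a), and (b) is the case $N_1=N_2$.
\end{proof}

\begin{rem}
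The class $L$ is the only cube root of $K_X$, so $X$ satisfies the conjecture of \cite{GKMS}. Part (b) shows that in this conjecture the cube root cannot be replaced by an arbitrary numerical cube root.
\end{rem}

\begin{rem}
The computation in \cite[Theorem 4.1(b)]{F} applies to each of the $28$ collections. Beyond exceptionality, it uses only the cohomology of the tangent bundle and of line bundles of negative degree, whose dimensions are the same on all fake projective planes. So each right orthogonal is a quasiphantom category, with Hochschild cohomology groups of dimensions $1,0,0,28,54,27,0,\dots$.
\end{rem}

\begin{rem}
Since $X$ has no curve of degree $1$, its six effective divisors of degree $2$ are reduced and irreducible. They have arithmetic genus $6$. We have not determined whether any fake projective plane other than $X$ and its complex conjugate contains such a curve.
\end{rem}

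\end{document}
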